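\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Biext}{\mathrm{Biext}}
\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\Lot}{\otimes^{\mathbb{L}}}
\newcommand{\DMgm}{\mathrm{DM}^{\mathrm{eff}}_{\mathrm{gm}}(k,\QQ)}
\newcommand{\DMm}{\mathrm{DM}^{\mathrm{eff}}_{-}(k,\QQ)}

\begin{document}

\title[Biextensions and rigidity]
{Biextensions of 1-motives and Voevodsky's motives: a proof by rigidity}
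\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a perfect field, biextensions of 1-motives are, up to isogeny, the bilinear
morphisms between 1-motives in Voevodsky's category $\DMgm$. We give a short direct
proof of this theorem of Bertolin and Mazza, by identifying both groups with a group
of biadditive classes of rigidified torsors. The proof uses neither the homological
interpretation of biextensions nor a comparison of derived categories with and
without transfers.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Fix a perfect field $k$. Orgogozo~\cite{O} attaches to a 1-motive $M$ over $k$ an
object $\cO(M)$ of Voevodsky's category $\DMgm$ of effective geometrical motives
with rational coefficients. This category has a tensor product $\otimes_{tr}$, so
one can speak of bilinear morphisms between 1-motives. We give a new proof of their
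description by Bertolin and Mazza (\cite{BM} Theorem 0.1):

\begin{thm}\label{mainthm}
For any three 1-motives $M_1,M_2,M_3$ over the perfect field $k$, there is a natural
isomorphism
\[ \Biext^1(M_1,M_2;M_3)\otimes\QQ\;\cong\;
\Hom_{\DMgm}\big(\cO(M_1)\otimes_{tr}\cO(M_2),\cO(M_3)\big). \]
\end{thm}

Here $\Biext^1$ is the group of isomorphism classes of biextensions. Its definition
is written out in Section~\ref{sec:biext}; see also Remark~\ref{rem:def}.

Barbieri-Viale and Kahn settled the case of a semi-abelian $M_3$ and asked about the
general one (\cite{BK} 7.1.2 and 7.1.3). The answer in~\cite{BM} goes through the
derived category of sheaves without transfers, and rests on two comparisons. The
first expresses $\Biext^1$ as an $\Ext$ group of a derived tensor product. It is the
subject of the separate papers~\cite{B2} and~\cite{B3}, which extend Grothendieck's
theorem \cite{SGA7} VII 3.6.5. The second says that a 1-motive is unchanged if one
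forgets its transfers and then adds transfers freely, in the derived sense.
In~\cite{BM} this is attributed to homotopy invariance, which by itself accounts only
for the $\mathbb{A}^1$-localization. A proof with rational coefficients, for smooth
commutative group schemes of finite type, was given by Ancona, Huber and Pepin
Lehalleur (\cite{AHP} Proposition 2.10). It uses an infinite functorial resolution
and qfh descent.

We neither use nor reprove these comparisons. Delete the two group laws from the
definition of a biextension, and call what remains a rigidified torsor. A morphism
$G_1\times G_2\to G_3$ of semi-abelian varieties which vanishes on both axes is zero,
so rigidified torsors have no nontrivial automorphisms. This one fact controls both
sides of the theorem:
\begin{itemize}
\item The group laws of a biextension are unique, and their axioms are automatic.
So a biextension is just a rigidified torsor whose \emph{isomorphism class} is
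biadditive (Section~\ref{sec:biext}).
\item The functor $\Hom(-\otimes-,M_3)$ is left exact on the obvious presentations of
$M_1$ and $M_2$ by generators and relations (Sections~\ref{sec:pres}
and~\ref{sec:bil}). The generators give rigidified torsors, and the relations give
biadditivity.
\end{itemize}

The ingredients have the following origins. The presentation is the partial
resolution of \cite{SGA7} VII 3.5, which is applied to 1-motives, without transfers,
in~\cite{B2}. Its exactness with transfers is a low-degree case of what is shown
in~\cite{AHP}. We check it by Galois theory, with an elementary form of the
description of finite correspondences due to Suslin and Voevodsky (\cite{SV} \S 6).
The idea of obtaining a group law from an additive torsor class by rigidity is
classical for extensions of abelian varieties (\cite{S} Chapter VII).

%------------------------------------------------------
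\section*{Notation}

A \textbf{smooth scheme} is a possibly infinite disjoint union of smooth separated
$k$-schemes of finite type. Sheaves take such unions to products. Torsors are taken
for the \'etale topology; under a smooth group scheme they are the same as fppf
torsors.

Let $\cS$ be the abelian category of \textbf{Nisnevich sheaves of $\QQ$-vector spaces
with transfers}, and put $\cD=\cD^-(\cS)$. A smooth scheme $Y$ defines an object
$L(Y)$ of $\cS$. For $U$ connected, $L(Y)(U)$ has as a basis the \textbf{prime
correspondences}, i.e.\ the integral closed subschemes of $U\times Y$ which are finite
and surjective over $U$. We use the following foundational facts (\cite{V}
\S\S 3.1--3.3, \cite{MVW} Lectures 8, 13 and 14).

\begin{itemize}
\item[(V1)] The category $\cS$ has enough injectives and is generated by the $L(Y)$.
Its objects $F$ are \'etale sheaves, and
$\Ext^n_{\cS}(L(Y),F)=H^n_{\mathrm{Nis}}(Y,F)=H^n_{\text{\'et}}(Y,F)$ for $n\geq 0$.
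\item[(V2)] It has a right exact tensor product with
$L(Y)\otimes L(Y')=L(Y\times Y')$. The derived product $\Lot$ on $\cD$ is computed
with resolutions by direct sums of objects $L(Y)$.
\item[(V3)] $\DMgm$ is a full tensor subcategory of the category $\DMm\subset\cD$ of
complexes with homotopy invariant cohomology sheaves. The latter full inclusion has a
left adjoint $\mathbf{R}C_*$, and $C\otimes_{tr}C'=\mathbf{R}C_*(C\Lot C')$.
\end{itemize}

If $Y$ has a base point $0\in Y(k)$, we put $\tL(Y)=L(Y)/L(0)$. This is a direct
summand of $L(Y)$, naturally for pointed maps. We write $F(Y_1\wedge Y_2)$ for the
group of sections of $F$ over $Y_1\times Y_2$ which vanish on the \textbf{axes}
$Y_1\times 0$ and $0\times Y_2$. Thus
\[ \Hom_{\cS}\big(\tL(Y_1)\otimes\tL(Y_2),F\big)=F(Y_1\wedge Y_2). \]

%------------------------------------------------------
\section{A presentation of 1-motives in Voevodsky's category}\label{sec:pres}

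A \textbf{1-motive} $M=[X\xrightarrow{u}G]$ is a homomorphism from a lattice $X$
(a $k$-group scheme \'etale locally isomorphic to some $\ZZ^r$) to a semi-abelian
variety $G$, see \cite{D} \S 10. Both $X$ and $G$ are pointed smooth schemes. We
write $M^n=[X^n\to G^n]$ for the cartesian powers of $M$, and
$M_i=[X_i\xrightarrow{u_i}G_i]$.

For $H=X$ or $G$, the sheaf $H_\QQ=H\otimes\QQ$ is a homotopy invariant object of
$\cS$, functorially in $H$ (\cite{O} Lemmas 3.1.2 and 3.3.1). By definition $\cO(M)$
is the complex $M_\QQ=[X_\QQ\to G_\QQ]$, placed in degrees $0$ and $1$ as
in~\cite{BM}. So (V3) gives
\begin{equation}\label{eq:adj}
\Hom_{\DMgm}\big(\cO(M_1)\otimes_{tr}\cO(M_2),\cO(M_3)\big)
=\Hom_{\cD}\big(M_{1,\QQ}\Lot M_{2,\QQ},M_{3,\QQ}\big).
\end{equation}

We shall use two rigidity properties. First, $G$ is geometrically connected and $X_3$
is \'etale, so every morphism $Y\times G\to X_3$ factors through $Y$. Hence, for any
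smooth scheme $Y$,
\begin{equation}\label{eq:rigX}
\Hom_{\cS}\big(L(Y)\otimes\tL(G),X_{3,\QQ}\big)=0 .
\end{equation}
Second, it is classical that a morphism of schemes between semi-abelian varieties
which sends $0$ to $0$ is a homomorphism (\cite{R}; see also \cite{KS} \S 7.2). Hence
\begin{equation}\label{eq:rigG}
G_{3,\QQ}(G_1\wedge G_2)=0 .
\end{equation}

The \textbf{complex of generators} of $M$ is
\[ P(M)=[\tL(X)\longrightarrow\tL(G)], \]
again in degrees $0$ and $1$. By Yoneda's lemma the identity of $H$ defines a morphism
$\varepsilon:L(H)\to H_\QQ$, and so we get $\varepsilon:P(M)\to M_\QQ$. Let
$m,\pr_1,\pr_2:M^2\to M$ be the sum and the projections, and put
$\partial=P(m)-P(\pr_1)-P(\pr_2)$. Then $\varepsilon\partial=0$, again by Yoneda's
lemma.

\begin{prop}\label{prop:pres}
For every 1-motive $M$ there is an exact sequence of complexes
\[ P(M^3)\oplus P(M^2)\longrightarrow P(M^2)\xrightarrow{\ \partial\ }P(M)
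\xrightarrow{\ \varepsilon\ }M_\QQ\longrightarrow 0 . \]
\end{prop}

\begin{proof}
For an abelian group $A$, consider the complex
\begin{equation}\label{eq:A}
\QQ[A^3]\oplus\QQ[A^2]\xrightarrow{\ \partial'\ }\QQ[A^2]
\xrightarrow{\ \partial\ }\QQ[A]\longrightarrow A\otimes\QQ\longrightarrow0,
\end{equation}
where $\partial[a,b]=[a+b]-[a]-[b]$ and
\[ \partial'[a,b,c]=[a,b]+[a+b,c]-[b,c]-[a,b+c],\qquad
\partial'[a,b]=[a,b]-[b,a]. \]
It is exact because its $\QQ$-linear dual is exact. Indeed, a symmetric 2-cocycle
$A^2\to\QQ$ defines a commutative extension of $A$ by $\QQ$; this extension splits,
so the cocycle is a coboundary. For $H=X$ or $G$ the same formulas define a complex
\begin{equation}\label{eq:H}
L(H^3)\oplus L(H^2)\longrightarrow L(H^2)\longrightarrow L(H)
\xrightarrow{\ \varepsilon\ }H_\QQ\longrightarrow0 .
\end{equation}
Its analogue with $\tL$ is a direct summand of it. So it is enough to prove that
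\eqref{eq:H} is exact on sections over a connected smooth variety $U$.

Let $K=k(U)$, let $U^+$ be the normalization of $U$ in an algebraic closure
$\overline K$, and let $\Gamma=\mathrm{Aut}(\overline K/K)$. Let $Y$ be a smooth
scheme. A point $y\in Y(U^+)$ is defined over the normalization of $U$ in a finite
extension of $K$, so its image $Z_y\subset U\times Y$ is a prime correspondence.
Conversely, the points with a given image $Z$ correspond to the $K$-embeddings
$k(Z)\to\overline K$, and these form one $\Gamma$-orbit. Thus
$y\mapsto [Z_y]/\deg(Z_y/U)$ induces an isomorphism from the coinvariants
\[ \QQ[Y(U^+)]_\Gamma\xrightarrow{\ \sim\ }L(Y)(U). \]
It is natural in $Y$, because $f_*[Z_y]=\deg(Z_y/Z_{fy})\,[Z_{fy}]$ for $f:Y\to Y'$.

By averaging, coinvariants are exact on discrete $\QQ[\Gamma]$-modules. Apply this to
\eqref{eq:A} with $A=H(U^+)$. We find that \eqref{eq:H} is exact over $U$, provided
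that the map $(A\otimes\QQ)_\Gamma\to H(U)\otimes\QQ$ induced by $\varepsilon$ is
bijective. This map is a left inverse of the natural map
$\iota:H(U)\otimes\QQ\to(A\otimes\QQ)_\Gamma$, so we only need $\iota$ to be
surjective.

By averaging again, $(A\otimes\QQ)_\Gamma$ is spanned by the $\Gamma$-invariant
points $y\in A$. For such a point, $k(Z_y)/K$ is purely inseparable. In
characteristic $p>0$ we replace $y$ by $p^ny$ with $n$ large. Since multiplication by
$p^n$ on $H$ factors through the $n$-th relative Frobenius (\cite{SGA3}
VII$_{\mathrm A}$ 4.3), we then have $k(Z_y)=K$, as in characteristic $0$. Now
$Z_y\to U$ is finite and birational, and $U$ is normal. So it is an isomorphism, and
$y\in H(U)$.
\end{proof}

%------------------------------------------------------
\section{Biextensions and rigidified torsors}\label{sec:biext}

Let $N=[N^0\xrightarrow{u_3}N^1]$ be either $M_3$ or $M_{3,\QQ}$. A
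\textbf{rigidified torsor} $(\cB,\Psi_1,\Psi_2,\lambda)$ on $(M_1,M_2)$ under $N$ is
given by
\begin{enumerate}
\item an $N^1$-torsor $\cB$ over $G_1\times G_2$;
\item sections $\Psi_1$ and $\Psi_2$ of its pull-backs to $X_1\times G_2$ and to
$G_1\times X_2$;
\item an element $\lambda\in N^0(X_1\wedge X_2)$ such that
\begin{equation}\label{eq:comp}
\Psi_1(x_1,u_2x_2)-\Psi_2(u_1x_1,x_2)=u_3\lambda(x_1,x_2)
\qquad\text{over }X_1\times X_2 .
\end{equation}
\end{enumerate}
A \textbf{biextension} of $(M_1,M_2)$ by $N$ is a rigidified torsor together with two
partial laws
\[ +_1:\cB_{g_1,g_2}\times\cB_{g_1',g_2}\to\cB_{g_1+g_1',g_2},\qquad
+_2:\cB_{g_1,g_2}\times\cB_{g_1,g_2'}\to\cB_{g_1,g_2+g_2'}, \]
which are $N^1$-equivariant in each argument and satisfy the following conditions.
\begin{itemize}
\item[(a)] The laws are associative, commutative and compatible with each other.
In other words, $\cB$ is a biextension of $(G_1,G_2)$ by $N^1$ (\cite{SGA7} VII 2.0
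and 2.1).
\item[(b)] $\Psi_1$, $\Psi_2$ and $\lambda$ are additive in each variable. In other
words, the $\Psi_i$ are trivializations of biextensions and $\lambda$ is a morphism
$X_1\otimes X_2\to N^0$.
\end{itemize}
In both cases, isomorphisms are taken between objects with the same $\lambda$, and
are the isomorphisms of torsors which preserve the remaining data. Both kinds of
objects can be added, by the contracted product, and pulled back along morphisms of
1-motives. The isomorphism classes of biextensions form the group
$\Biext^1(M_1,M_2;N)$.

\begin{rem}\label{rem:def}
In \cite{B1} and \cite{BM} the condition over $X_1\times X_2$ is given in words: the
two trivializations coincide, and $u_3\lambda$ is compatible with them. This has to
be read as \eqref{eq:comp}, i.e.\ they coincide after translation by $u_3\lambda$.
Indeed, take $M_1=[\ZZ\to0]$, so that $\cO(M_1)$ is the unit object. A biextension is
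then a pair of homomorphisms $f=\Psi_1(1,-):G_2\to G_3$ and
$g=\lambda(1,-):X_2\to X_3$, and \eqref{eq:comp} is the equation $fu_2=u_3g$ which
defines morphisms $M_2\to M_3$. Strict equality of $\Psi_1$ and $\Psi_2$ would
exclude the identity of $M_2$ whenever $u_2\neq0$. For $X_3=0$ we have Deligne's
definition (\cite{D} 10.2.1).
\end{rem}

\begin{lem}\label{lem:Q}
$\Biext^1(M_1,M_2;M_3)\otimes\QQ=\Biext^1(M_1,M_2;M_{3,\QQ})$.
\end{lem}

\begin{proof}
The complex $M_{3,\QQ}$ is the colimit of
$M_3\xrightarrow{2}M_3\xrightarrow{3}\cdots$, and multiplication by $n$ on $M_3$
induces multiplication by $n$ on $\Biext^1$. On a scheme of finite type, $H^0$ and
$H^1$ commute with filtered colimits. So torsors, their sections and isomorphisms,
and equalities between these, all come from a finite stage. It is therefore enough to
describe biextensions and their isomorphisms by finitely many such data and equations
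on schemes of finite type.

For $\cB$ and its laws this is clear. Let $k'/k$ be a finite Galois extension which
splits $X_1$ and $X_2$, and choose bases of $X_1(k')$ and $X_2(k')$. By additivity and
Galois descent, $\Psi_1$ amounts to one additive section $\Psi_1(e,-)$ over
$G_{2,k'}$ for each basis vector $e$, subject to the finitely many equations
${}^\sigma\Psi_1(e,-)=\Psi_1(\sigma e,-)$ with $\sigma\in\mathrm{Gal}(k'/k)$. Here the
right-hand side is expanded in the basis by means of $+_1$. The same applies to
$\Psi_2$ and $\lambda$. Finally, \eqref{eq:comp} and the conditions on an isomorphism
need only be checked on basis vectors.
\end{proof}

From now on $N=M_{3,\QQ}$. Let $\Rig(M_1,M_2)$ be the group of isomorphism classes of
rigidified torsors on $(M_1,M_2)$ under $N$. Applying $m^*-\pr_1^*-\pr_2^*$ in one of
the variables gives two homomorphisms
\[ \partial_1:\Rig(M_1,M_2)\to\Rig(M_1^2,M_2),\qquad
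\partial_2:\Rig(M_1,M_2)\to\Rig(M_1,M_2^2). \]
A class killed by both is called \textbf{biadditive}.

\begin{prop}\label{prop:biext}
Forgetting the two laws gives an isomorphism
\[ \Biext^1(M_1,M_2;N)\xrightarrow{\ \sim\ }\ker\partial_1\cap\ker\partial_2 . \]
\end{prop}

\begin{proof}
An automorphism of a rigidified torsor is a section of $G_{3,\QQ}$ over
$G_1\times G_2$. Since it fixes $\Psi_1$ and $\Psi_2$, it vanishes on the axes, and
so it is zero by \eqref{eq:rigG}. Therefore, on any pair of 1-motives,
\emph{there is at most one isomorphism between two rigidified torsors}.

Let $t$ be a rigidified torsor on $(M_1,M_2)$. A law $+_1$ for which
$\Psi_1,\Psi_2,\lambda$ are additive in the first variable is the same thing as an
isomorphism $\pr_1^*t+\pr_2^*t\to m^*t$ on $(M_1^2,M_2)$. So such a law exists if and
only if $\partial_1[t]=0$, and it is then unique. The same holds for $+_2$. By
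uniqueness, any isomorphism of rigidified torsors respects these laws.

It remains to see that (a) is automatic. Associativity and commutativity of $+_1$
each assert that two isomorphisms of rigidified torsors, with the same source and
target, are equal: on $(M_1^3,M_2)$ and on $(M_1^2,M_2)$ respectively. The axioms for
$+_2$ are symmetric to these, and compatibility is an assertion of the same kind on
$(M_1^2,M_2^2)$. So they all hold.
\end{proof}

%------------------------------------------------------
\section{Bilinear morphisms and rigidified torsors}\label{sec:bil}

For $C_1,C_2$ in $\cD$, put
\[ h^n(C_1,C_2)=\Hom_{\cD}(C_1\Lot C_2,N[n]). \]
By \eqref{eq:adj}, the group to be computed is $h^0(M_{1,\QQ},M_{2,\QQ})$. We begin
with the complexes of generators.

\begin{prop}\label{prop:gen}
For all 1-motives $M_1,M_2$ we have $h^{-1}(P(M_1),P(M_2))=0$, and there is a natural
isomorphism $h^0(P(M_1),P(M_2))\cong\Rig(M_1,M_2)$.
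\end{prop}

\begin{proof}
By (V2), $P(M_1)\Lot P(M_2)$ is the following complex $C$, in degrees $0,1,2$:
\[ \tL(X_1)\otimes\tL(X_2)\to
\big(\tL(X_1)\otimes\tL(G_2)\big)\oplus\big(\tL(G_1)\otimes\tL(X_2)\big)\to
\tL(G_1)\otimes\tL(G_2). \]
Choose an injective resolution
$0\to G_{3,\QQ}\to I^1\xrightarrow{d}I^2\xrightarrow{d}\cdots$ in $\cS$. Then $N$ is
quasi-isomorphic to $I=[X_{3,\QQ}\to I^1\to I^2\to\cdots]$. On a smooth variety, the
Nisnevich sheaf $X_{3,\QQ}$ is the direct image of its restriction to the generic
points, by normality. As fields have no higher Nisnevich cohomology, this sheaf has
none either. By (V1) there are thus no higher $\Ext$ groups from terms of $C$ to terms
of $I$. So morphisms $C\to N[n]$ in $\cD$ are homotopy classes of chain maps
$C\to I[n]$.

By \eqref{eq:rigX}, a graded map $C\to I$ of degree $-1$ has only one component,
namely some $c\in I^1(G_1\wedge G_2)$. If it is a chain map, then $dc=0$, so $c$ lies
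in $G_{3,\QQ}(G_1\wedge G_2)=0$. This proves the first assertion.

A chain map $C\to I$ has components $\lambda$, $(\psi_1,-\psi_2)$ and $b$, where
\[ \lambda\in X_{3,\QQ}(X_1\wedge X_2),\quad \psi_1\in I^1(X_1\wedge G_2),\quad
\psi_2\in I^1(G_1\wedge X_2),\quad b\in I^2(G_1\wedge G_2). \]
If we omit pull-backs along $u_1$ and $u_2$, the conditions on them are
\[ \psi_1-\psi_2=u_3\lambda,\qquad d\psi_1=b,\qquad d\psi_2=b,\qquad db=0 . \]
A homotopy $c$ adds $(0,c,c,dc)$ to $(\lambda,\psi_1,\psi_2,b)$. The local lifts of
$b$ to $I^1$ form a $G_{3,\QQ}$-torsor $d^{-1}(b)$ over $G_1\times G_2$, and
$(d^{-1}(b),\psi_1,\psi_2,\lambda)$ is a rigidified torsor. Homotopic maps give
isomorphic rigidified torsors, by translation by $c$. This defines a natural
homomorphism $h^0(P(M_1),P(M_2))\to\Rig(M_1,M_2)$.

We construct its inverse. Let $(\cB,\Psi_1,\Psi_2,\lambda)$ be a rigidified torsor.
Since $H^1(G_1\times G_2,I^1)=0$, there is a $G_{3,\QQ}$-equivariant map
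$s:\cB\to I^1$ over $G_1\times G_2$, unique up to adding an element of
$I^1(G_1\times G_2)$. Subtract from $s$ the element
\[ s\Psi_1(0,g_2)+s\Psi_2(g_1,0)-s\Psi_1(0,0). \]
As $\Psi_1(0,0)=\Psi_2(0,0)$, we now have $s\Psi_1(0,-)=0$ and $s\Psi_2(-,0)=0$.
These conditions determine $s$ up to an element $c\in I^1(G_1\wedge G_2)$. Because
$\lambda$ vanishes on the axes, \eqref{eq:comp} shows that each $\psi_i=s\Psi_i$
vanishes on both axes. The map $ds$ is $G_{3,\QQ}$-invariant, so it descends to a
section $b$ of $I^2$ over $G_1\times G_2$. We have $db=0$ and $d\psi_i=b$; in
particular $b$ vanishes on the axes. Thus $(\lambda,\psi_1,\psi_2,b)$ is a chain map,
and changing $s$ by $c$ changes it by the homotopy $c$.

The two constructions are mutually inverse: $s$ identifies $\cB$ with $d^{-1}(b)$,
and for $\cB=d^{-1}(b)$ we may take for $s$ the inclusion.
\end{proof}

Call a complex \textbf{admissible} if it is a quotient of a finite direct sum of
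complexes $P(M)$. Such a complex is concentrated in degrees $0$ and $1$.

\begin{lem}\label{lem:van}
If $C_1$ and $C_2$ are admissible, then $h^{-1}(C_1,C_2)=0$.
\end{lem}

\begin{proof}
Let $C$ be admissible, and let $R$ be any complex concentrated in degrees $0$ and
$1$. The product $R\Lot C$ has no cohomology above degree $2$. Its $H^2$ is
$H^1(R)\otimes H^1(C)$, which is a quotient of a direct sum of sheaves
$L(Y)\otimes\tL(G)$ with $G$ semi-abelian. Since $H^0(N)\subset X_{3,\QQ}$, we get
from \eqref{eq:rigX}
\[ h^{-2}(R,C)=\Hom_{\cS}\big(H^1(R)\otimes H^1(C),H^0(N)\big)=0 . \]
Likewise $h^{-2}(C,R)=0$. Now write $C_i=P_i/R_i$, with $P_i$ a finite direct sum of
complexes $P(M)$. Since $h^{-2}(R_1,C_2)=h^{-2}(P_1,R_2)=0$, the long exact sequences
give injections
\[ h^{-1}(C_1,C_2)\hookrightarrow h^{-1}(P_1,C_2)\hookrightarrow h^{-1}(P_1,P_2). \]
The last group is zero by Proposition~\ref{prop:gen}.
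\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
For a 1-motive $M$, Proposition~\ref{prop:pres} gives two short exact sequences of
admissible complexes
\[ 0\to R\to P(M)\to M_\QQ\to0,\qquad 0\to R'\to P(M^2)\to R\to0 . \]
If $C$ is admissible, then $h^{-1}(R,C)=h^{-1}(R',C)=0$ by Lemma~\ref{lem:van}. Hence
the sequence
\[ 0\longrightarrow h^0(M_\QQ,C)\longrightarrow h^0(P(M),C)
\xrightarrow{\ \partial^*\ }h^0(P(M^2),C) \]
is exact, and so is its analogue in the second variable.

Use the second variable first, with $M=M_2$. By Proposition~\ref{prop:gen} we get
\begin{align*}
h^0(P(M_1),M_{2,\QQ})&=\ker\partial_2\subset\Rig(M_1,M_2),\\
h^0(P(M_1^2),M_{2,\QQ})&\subset\Rig(M_1^2,M_2).
\end{align*}
Now use the first variable, with $M=M_1$ and $C=M_{2,\QQ}$. By naturality $\partial^*$
is the restriction of $\partial_1$, and so
\[ h^0(M_{1,\QQ},M_{2,\QQ})=\ker\partial_1\cap\ker\partial_2 . \]
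By \eqref{eq:adj}, the left-hand side is the group of morphisms
$\cO(M_1)\otimes_{tr}\cO(M_2)\to\cO(M_3)$. By Proposition~\ref{prop:biext} and
Lemma~\ref{lem:Q}, the right-hand side is $\Biext^1(M_1,M_2;M_3)\otimes\QQ$.
\end{proof}

%------------------------------------------------------
\begin{thebibliography}{SGA7}

\bibitem[AHP]{AHP} G. Ancona, A. Huber and S. Pepin Lehalleur, \emph{On the relative
motive of a commutative group scheme}, Algebr. Geom. 3 (2016); arXiv:1409.3401.

\bibitem[BK]{BK} L. Barbieri-Viale and B. Kahn, \emph{On the derived category of
1-motives, I}, arXiv:0706.1498; expanded in Ast\'erisque 381 (2016).

\bibitem[B1]{B1} C. Bertolin, \emph{Multilinear morphisms between 1-motives},
J. Reine Angew. Math. 637 (2009); arXiv:math/0702661.

\bibitem[B2]{B2} C. Bertolin, \emph{Homological interpretation of extensions and
biextensions of 1-motives}, arXiv:0808.3267.

\bibitem[B3]{B3} C. Bertolin, \emph{Biextensions of Picard stacks and their
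homological interpretation}, arXiv:1103.0723.

\bibitem[BM]{BM} C. Bertolin and C. Mazza, \emph{Biextensions of 1-motives in
Voevodsky's category of motives}, Int. Math. Res. Not. (2009),
doi:10.1093/imrn/rnp071; arXiv:0901.0331.

\bibitem[D]{D} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44
(1974).

\bibitem[KS]{KS} B. Kahn and R. Sujatha, \emph{Birational motives, I: pure birational
motives}, Ann. K-Theory 1 (2016); arXiv:0902.4902.

\bibitem[MVW]{MVW} C. Mazza, V. Voevodsky and C. Weibel, \emph{Lecture notes on
motivic cohomology}, Clay Math. Monogr. 2, Amer. Math. Soc., 2006.

\bibitem[O]{O} F. Orgogozo, \emph{Isomotifs de dimension inf\'erieure ou \'egale \`a
un}, Manuscripta Math. 115 (2004).

\bibitem[R]{R} M. Rosenlicht, \emph{Toroidal algebraic groups}, Proc. Amer. Math.
Soc. 12 (1961).

\bibitem[S]{S} J.-P. Serre, \emph{Groupes alg\'ebriques et corps de classes},
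Hermann, 1959.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck (eds.), \emph{Sch\'emas en
groupes I}, Lecture Notes in Math. 151, Springer, 1970.

\bibitem[SGA7]{SGA7} A. Grothendieck et al., \emph{Groupes de monodromie en
g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[SV]{SV} A. Suslin and V. Voevodsky, \emph{Singular homology of abstract
algebraic varieties}, Invent. Math. 123 (1996), 61--94.

\bibitem[V]{V} V. Voevodsky, \emph{Triangulated categories of motives over a field},
in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143,
Princeton Univ. Press, 2000.

\end{thebibliography}

\end{document}
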